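\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Snowflakes in finite-dimensional normed spaces]
{A pigeonhole bound for snowflakes in finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30L05; 46B85; 52C10}

\begin{abstract}
We give a short proof of a theorem of Le Donne, Rajala and Walsberg: if the
$\alpha$-snowflake of a metric space $X$ embeds isometrically into an
$n$-dimensional normed space, then the cardinality of $X$ is bounded in terms of
$n$ and $\alpha$. The proof uses the triangle inequality, a net in the unit
sphere and the pigeonhole principle, and gives the bound
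$2^{(5/(1-\alpha))^n}$. The same two lemmas yield their finiteness theorem for
general concave snowflaking functions.
\end{abstract}

\maketitle

\section{Introduction}

Every metric space is isometric to a subset of some Banach space, but a
finite-dimensional target imposes severe restrictions; see the survey \cite{H}.
For $\alpha\in(0,1)$, the \emph{$\alpha$-snowflake} of a metric space $(X,d)$ is
the space $(X,d^\alpha)$. Assouad \cite{A} proved that the $\alpha$-snowflakes of
a doubling space have bi-Lipschitz embeddings into Euclidean spaces. Le Donne,
Rajala and Walsberg \cite{LRW} showed that isometric embeddings exist only when
$X$ has boundedly many points. The purpose of this note is to give a simpler
proof of their main result, \cite[Theorem~1.1]{LRW}, in the following explicit
form. Normed spaces are real throughout.

\begin{theorem}\label{thm:power}
Let $n\ge1$ and $\alpha\in(0,1)$. If $(X,d)$ is a metric space and
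$(X,d^\alpha)$ embeds isometrically into some $n$-dimensional normed space, then
\[
 |X|\le 2^{(5/(1-\alpha))^n}.
\]
\end{theorem}

The argument also covers the more general snowflakes of \cite{LRW}. There, a
\emph{snowflaking function} is a map $h\colon[0,\infty)\to[0,\infty)$ such that
\begin{enumerate}
\item[(S1)] $h(0)=0$;
\item[(S2)] $h$ is concave;
\item[(S3)] $\lim_{t\to0}h(t)/t=\infty$;
\item[(S4)] $\lim_{t\to\infty}h(t)/t=0$.
\end{enumerate}
The next statement is \cite[Theorem~1.2]{LRW}.

\begin{theorem}\label{thm:general}
If $h$ is a snowflaking function and $(X,d)$ is an infinite metric space, then no
finite-dimensional normed space contains an isometric copy of $(X,h\circ d)$.
\end{theorem}

Like the earlier proofs, ours shows that a large set contains a nearly straight
triple and that a snowflake does not. In \cite{LRW} straightness is measured by
Euclidean angles. This calls for John's ellipsoid, two lemmas comparing the norm
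with the Euclidean structure, the large-angle theorem of Erd\H{o}s and F\"uredi
\cite{EF}, and a computation that controls the resulting errors. Zolotov
\cite{Z} extracted from that computation the \emph{small rough angle} condition
(see also \cite{DT}), and bounded the size of sets satisfying it in small balls
of certain geodesic spaces. Lebedeva, Ohta and Zolotov \cite{LOZ} gave a further
proof in a wider class of spaces. It uses comparison angles, repeated
applications of Ramsey's theorem and, for normed spaces, John's ellipsoid.

The argument closest to ours is that of \cite[Theorem~3]{Z}, which, as remarked
there, adapts to normed spaces. It extends the geodesic through each pair of
points to a large surrounding sphere, colours the pair by the approximate
positions of the two exit points, finds a monochromatic triangle by Ramsey's
theorem, and transfers the estimate from the sphere back to the triangle. We
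measure straightness directly by the distance between two unit vectors, in the
given norm. The geometry then reduces to one linear identity, and the
combinatorics to one application of the pigeonhole principle. No Euclidean
structure, angle, localization or Ramsey theorem is needed, and the proofs quote
no result from the literature.

The individual ingredients are not new. Lemma~\ref{lem:straight} is the linear
form of the last step in Zolotov's proof; for related refinements of the triangle
inequality see \cite{M}. The counting in Lemma~\ref{lem:turn} is the classical
device behind the Euclidean large-angle theorems \cite{Sz,ES,EF}, and coverings
by thin cones are used similarly in normed spaces in \cite[Section~8]{Sw}. The
estimate \eqref{eq:half} and the division into two cases in the proof of
Theorem~\ref{thm:general} follow \cite{LRW}. Our contribution is the short route
through these ideas, together with the explicit bound that it gives for all
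norms.

\section{Corollaries}

Taking logarithms twice in Theorem~\ref{thm:power} bounds the dimension from
below.

\begin{corollary}
If the $\alpha$-snowflake of a metric space with $N\ge2$ points embeds
isometrically into a normed space $V$, then
\[
 \dim V\ge\frac{\log\log_2N}{\log\bigl(5/(1-\alpha)\bigr)}.
\]
\end{corollary}

The lemmas of Section~\ref{sec:lemmas} also apply to the small rough angle
condition of \cite{Z}.

\begin{corollary}
Let $\beta\in[0,1)$ and let $X$ be a subset of an $n$-dimensional normed space.
Suppose that
\[
 \|x-z\|\le\|x-y\|+\beta\|y-z\|
\]
whenever $x,y,z\in X$ and $\|x-y\|\ge\|y-z\|$. Then
$|X|\le2^{(5/(1-\beta))^n}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:straight} and the symmetry of the turn, every triple of
distinct points of $X$ has turn at least $1-\beta$. Apply Lemma~\ref{lem:turn}
with $\eps=1-\beta$.
\end{proof}

\begin{remark}
The set $\{0,1\}^n\subset\ell_\infty^n$ is its own $\alpha$-snowflake, so the
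best bound in Theorem~\ref{thm:power} is at least $2^n$. We do not claim that the
double exponential is optimal.
\end{remark}

\section{Proofs of the main results}

We first prove two lemmas about points in a normed space, and then deduce each
theorem from them.

\subsection{Geometric lemmas}\label{sec:lemmas}

Let $(V,\|\cdot\|)$ be a normed space of dimension $n\ge1$. For distinct
$x,y,z\in V$ define the \emph{direction} from $x$ to $y$ and the \emph{turn} at
$y$ by
\[
 e(x,y):=\frac{y-x}{\|y-x\|},\qquad
 \tau(x,y,z):=\|e(x,y)-e(y,z)\|.
\]
Since $e(y,x)=-e(x,y)$, the turn is symmetric: $\tau(x,y,z)=\tau(z,y,x)$.

\begin{lemma}\label{lem:straight}
For distinct $x,y,z\in V$,
\[
 \|x-z\|\ge\|x-y\|+\bigl(1-\tau(x,y,z)\bigr)\|y-z\|.
\]
\end{lemma}

\begin{proof}
With $a=\|x-y\|$ and $b=\|y-z\|$ we have
\[
 z-x=(a+b)\,e(x,y)-b\,\bigl(e(x,y)-e(y,z)\bigr).
\]
Hence $\|z-x\|\ge a+b-b\,\tau(x,y,z)$.
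\end{proof}

\begin{lemma}\label{lem:turn}
Let $0<\eps\le1$ and let $x_1,\dots,x_N\in V$ be distinct. If
$N>2^{(5/\eps)^n}$, then $\tau(x_i,x_j,x_k)<\eps$ for some $i<j<k$.
\end{lemma}

\begin{proof}
Let $W$ be a maximal set of unit vectors with mutual distances at least
$\eps/2$. The open balls of radius $\eps/4$ around its points are disjoint and
lie in the ball of radius $1+\eps/4$ around $0$. Comparing volumes gives
$|W|\le(1+4/\eps)^n\le(5/\eps)^n$.

By maximality, for each $i<j$ we can choose $w_{ij}\in W$ with
$\|e(x_i,x_j)-w_{ij}\|<\eps/2$. Label the index $i$ with the set
\[
 L_i:=\{w_{ij}: j>i\}\subseteq W.
\]
As $N>2^{|W|}$, there are $i<j$ with $L_i=L_j$. Then $w_{ij}\in L_j$, which means
that $w_{ij}=w_{jk}$ for some $k>j$. Both $e(x_i,x_j)$ and $e(x_j,x_k)$ are at
distance less than $\eps/2$ from this vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

\begin{proof}
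Identify $X$ with its image in $V$, so that $\|x-y\|=d(x,y)^\alpha$ on $X$.
Suppose that $|X|>2^{(5/(1-\alpha))^n}$. Lemma~\ref{lem:turn} gives distinct
$x,y,z\in X$ with $\tau(x,y,z)<1-\alpha$. Put $s=d(x,y)$ and $t=d(y,z)$. By the
symmetry of the turn we may assume $s\ge t$. Lemma~\ref{lem:straight}, the
triangle inequality for $d$ and the concavity of $r\mapsto r^\alpha$ now give
\[
 s^\alpha+\alpha t^\alpha
 <\|x-z\|
 \le(s+t)^\alpha
 \le s^\alpha+\alpha s^{\alpha-1}t
 \le s^\alpha+\alpha t^\alpha,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

A general $h$ may be linear on long intervals, so we first pass to a sequence
whose distances lie at widely separated scales.

\begin{proof}
Suppose that $X\subset V$ is infinite and that $\|x-y\|=h(d(x,y))$ on $X$. Being
concave and nonnegative on $[0,\infty)$, the function $h$ is nondecreasing, and
by (S3) it is then positive on $(0,\infty)$. By (S1) and (S2), $c(t):=h(t)/t$ is
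nonincreasing. Thus, if $s,t>0$ and $c(s)\le\frac12c(t)$, then
\begin{equation}\label{eq:half}
 h(s+t)\le(s+t)\,c(s)\le h(s)+\tfrac12h(t).
\end{equation}

Call a triple $(x,y,z)$ of distinct points of $X$ \emph{unbalanced} if one of the
numbers $c(d(x,y))$, $c(d(y,z))$ is at most half of the other. Such a triple has
turn at least $\frac12$. Indeed, by symmetry we may assume that $s=d(x,y)$ and
$t=d(y,z)$ satisfy $c(s)\le\frac12c(t)$, and then Lemma~\ref{lem:straight} and
\eqref{eq:half} give
\[
 h(s)+\bigl(1-\tau(x,y,z)\bigr)h(t)\le\|x-z\|\le h(s+t)\le h(s)+\tfrac12h(t).
\]
To contradict Lemma~\ref{lem:turn} with $\eps=\frac12$, it therefore suffices to
find distinct points $x_1,x_2,\ldots\in X$ such that $(x_i,x_j,x_k)$ is
unbalanced whenever $i<j<k$.

\smallskip
\noindent\textbf{Case (i): $(X,d)$ is unbounded.}
Start with any $x_1\ne x_2$. By (S4) we can choose each further point $x_k$ so
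far from its predecessors that $c(d(x_j,x_k))\le\frac12c(d(x_i,x_j))$ for all
$i<j<k$.

\smallskip
\noindent\textbf{Case (ii): $(X,d)$ is bounded.}
Then $X$ is bounded in $V$, so it contains a sequence $(y_m)$ of distinct points
that converges in $V$. This sequence is Cauchy for $d$, because $d(x,y)\ge r>0$
implies $\|x-y\|\ge h(r)>0$. If it converges for $d$ to one of its own terms,
discard that term. Then $r_m:=\inf_{l>m}d(y_m,y_l)$ is positive for every $m$.

By (S3) and the Cauchy property, we can choose $m_1<m_2<\cdots$ inductively so
that $c(d(y_l,y_{l'}))\ge2c(r_{m_i})$ for all $l'>l\ge m_{i+1}$. Set
$x_i:=y_{m_i}$. For $i<j<k$ we have $d(x_i,x_j)\ge r_{m_i}$, and hence
\[
 c(d(x_j,x_k))\ge2c(r_{m_i})\ge2c(d(x_i,x_j)).\qedhere
\]
\end{proof}

\end{document}
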